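\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[matrix,arrow]{xy}
\usepackage[textwidth=16.5cm,textheight=23cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title{\bf Givental Integral Representations of Generalized Whittaker Functions for Classical Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
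\noindent
Gerasimov, Lebedev and Oblezin obtained recursive Givental-type integrals for the Whittaker functions attached to Borel subgroups of split classical groups. We extend their theorem to all classical groups over $\RR$, $\CC$ and $\mathbb H$, all parabolic subgroups and all unitary characters of the unipotent radical. Up to an explicit product of Gamma functions, the Jacquet integral of the spherical vector is an iteration of recursion operators with explicit kernels. These kernels are positive for real parameters and are described by Givental graphs with positive definite matrices at the vertices. For almost every character the resulting integral converges also on the unitary axis. The same kernels give Baxter operators for the corresponding open non-abelian Toda chains.
\end{abstract}

\section{Introduction}

Givental \cite{Gi} expressed the wave functions of the open $\mathfrak{gl}_{\ell+1}$-Toda chain as integrals of $e^{-\CF}$, where $\CF$ is a sum of exponentials indexed by the arrows of a triangular graph. A derivation from representation theory was given in \cite{GKLO}. Gerasimov, Lebedev and Oblezin \cite{GLO} then found such formulas for $\mathfrak{so}_{2\ell+1}$, $\mathfrak{sp}_{2\ell}$ and $\mathfrak{so}_{2\ell}$. Their integrals are again encoded by graphs, and are built from recursion operators which raise the rank by one.

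The case of a Borel subgroup is by now well understood. Integrals over totally positive cells are available for every split group, by the work of Rietsch \cite{Ri}, Chhaibi \cite{Ch} and Lam \cite{La}. Recursive formulas for Jacquet's Whittaker functions \cite{Ja} were obtained in \cite{IS}, \cite{I}, and the chain with a general $BC$ boundary is treated in \cite{BDK}.

Fourier coefficients of automorphic forms, however, are taken along the unipotent radical $N$ of an arbitrary parabolic subgroup $LN$. The corresponding generalized Whittaker functions live on the symmetric space of $L$ instead of a torus, and are wave functions of non-abelian Toda chains. The formulas of Givental type that we know of in this setting concern special parabolic subgroups. Two classical examples with abelian $N$ are the matrix $K$-Bessel functions of Herz \cite{Hz} and the confluent hypergeometric functions of Shimura \cite{Sh}. The closest result is due to O'Connell \cite{O}. He wrote Givental's type $A$ integral with real positive definite matrices of one size as variables, and proved that it is an eigenfunction of the quadratic non-abelian Toda Hamiltonian.

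Here we extend the integral representations of \cite{GLO} to every classical group, split or not, every parabolic subgroup and every unitary character of $N$, keeping all the parameters of the spherical principal series. The Jacquet integral is identified with a Givental-type integral, and the Gamma factor between them is computed. The Jacquet integral diverges on the unitary axis. We prove that for almost every character the new integral converges absolutely in a neighbourhood of that axis. For the direct matrix analogs of the chains of types $A$, $B$, $C$, $D$ we obtain integrals which converge for all values of the parameters. For a Borel subgroup of a split group our kernels reduce to those of \cite{GLO}.

Instead of factorized parametrizations of $N$ we use invariant kernels on the symmetric space. For $GL_n$ this is the method of Godement sections \cite{Ja1}, \cite{IM}, or of the universal Baxter operator \cite{GLO1}, and it adapts directly. For the other groups we use the kernel $\det(X+Y)^{-s}$ of the doubling method of Piatetski-Shapiro and Rallis \cite{PSR}, which Gerasimov and Lebedev \cite{GL} proposed as a universal Baxter operator. The main new step is the evaluation of its Fourier coefficient along an arbitrary $N$ as an integral with a positive integrand. This rests on the determinant identity of Lemma \ref{lemdet}. The argument needs the standard representation of a classical group, and we have no analogous result for general parabolic subgroups of exceptional groups. Closed chains are not considered.

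Part I contains the definitions and the statements: the recursion is Theorem \ref{terec}, and the integral representations are Theorems \ref{temain} and \ref{tematrix}. Part II contains their proofs.

\section{Part I: Results}

\subsection{Generalized Whittaker functions as Jacquet integrals}

Let $\DD$ be $\RR$, $\CC$ or $\mathbb H$, and $d=\dim_\RR\DD$. For matrices over $\DD$ we write $g^*$ for the conjugate transpose and $\tr$ for the real part of the trace, and put $A[g]=g^*Ag$. Let $\CP_k$ be the cone of positive definite Hermitian $k\times k$ matrices. For $A\in\CP_k$, $\det A$ is the product of the eigenvalues. Since $(\det A)^d$ is the determinant of the underlying real quadratic form, the usual rules for determinants of forms hold over $\mathbb H$ too. All symmetric spaces, including $\CP_k$, carry invariant measures. The sign $\doteq$ means equality up to a positive constant which does not depend on the points, the character or the spectral parameters.

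\subsubsection{Classical groups and their parabolic subgroups}

In {\it case A} we take $G=GL_n(\DD)$, $\ell=n$, and $V=\DD^n=V_1\oplus\dots\oplus V_m$ with $V_i=\DD^{k_i}$.

The remaining classical groups are isometry groups. Let $\dagger$ be either $*$ or, if $\DD=\CC$, the transposition, and let $\epsilon=\pm1$. On $V=\DD^n=V_{-m}\oplus\dots\oplus V_m$, with $V_{\pm i}=\DD^{k_i}$, $k_0\ge0$ and $k_1,\dots,k_m\geq1$, consider the form
$$
v^\dagger Jw=v_0^\dagger J_0w_0+\sum_{i=1}^m\big(v_{-i}^\dagger w_i+\epsilon\,v_i^\dagger w_{-i}\big),
\qquad J_0^\dagger=\epsilon J_0,\quad J_0^*J_0=1 .
$$
Let $G=\{g:\ g^\dagger Jg=J\}$, let $\ell$ be the Witt index, and put $n_0=n-2\ell$. Set
$$
\fz_k=\{z\in\DD^{k\times k}:\ z^\dagger=-\epsilon z\},\qquad d_0=\dim_\RR\fz_1,\qquad
\beta_k=\tfrac d2(k-1)+d_0 .
$$
Thus $d_0=0$ for $O(p,q)$ and $O_n(\CC)$; $d_0=1$ for $Sp_{2\ell}(\RR)$, $U(p,q)$ and $O^*(2n)$; $d_0=2$ for $Sp_{2\ell}(\CC)$; and $d_0=3$ for $Sp(p,q)$. We distinguish
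$$
\text{\it case I: } k_0>0,\qquad \text{\it case II: } k_0=0,\ d_0>0,\qquad \text{\it case III: } k_0=d_0=0 .
$$
In case III we exclude $k_1=1<m$. Nothing is lost, since one can then take $V_{-1}\oplus V_1$ as $V_0$.

Let $L\subset G$ be the block diagonal subgroup and $N\subset G$ the block lower triangular unipotent subgroup. Up to conjugation, the unipotent radical of every parabolic subgroup is of this form. Its unitary characters are
$$
\psi(u)=\exp\{2\imath\tr u\xi\},
$$
where the only non-zero blocks of $\xi$ are arbitrary maps $\xi_i:V_i\to V_{i-1}$. Here $i\ge2$ in case A and $i\ge1$ otherwise, except that in cases II and III the block $\xi_1$ maps $V_1$ to $V_{-1}$ and lies in $\fz_{k_1}$. The group $L$ acts on characters by $\xi^g=g^{-1}\xi g$.

The symmetric space of $G$ is $\CX=G\cap\CP_n$, with the action $X\mapsto X[g]$. The symmetric space $\CX_L$ of $L$ consists of the matrices
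$$
X=\diag(X_1,\dots,X_m),\quad\text{resp.}\quad X=\diag(X_m^\vee,\dots,X_1^\vee,X_0,X_1,\dots,X_m).
$$
Here $X_i\in\CP_{k_i}$, $X_i^\vee=(X_i^\dagger)^{-1}$, and $X_0$ lies in the symmetric space $\CX_0$ of the isometry group of $V_0$. Each point of $\CX$ is uniquely $X[u]$ with $X\in\CX_L$, $u\in N$. In these coordinates the invariant measure is $\delta(X)\,dX\,du$, where $\delta(X)=\prod_{i\ge1}(\det X_i)^{2r_i}$ and
$$
r_i=\frac d4\Big(\sum_{j<i}k_j-\sum_{j>i}k_j\Big),\quad\text{resp.}\quad
r_i=\frac d4\big(k_0+2k_1+\dots+2k_{i-1}\big)+\frac{\beta_{k_i}}2 .
$$

\subsubsection{Wave functions of non-abelian Toda chains}

In case A let $v_1,\dots,v_\ell$ be the standard basis. Otherwise let $v_\ell,\dots,v_1$ be an orthonormal basis of a maximal isotropic subspace, consisting of the standard bases of $V_{-m},\dots,V_{-1}$, in this order, followed by vectors of $V_0$. Let $\Delta_{i,j}(X)$ be the Gram determinant of $v_i,\dots,v_j$ with respect to $X\in\CX$; it equals $1$ if $i>j$. The spherical vector of the principal series with parameter $\la\in\CC^\ell$ is
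\begin{align*}
e_\la&=\prod_{j=1}^\ell\big(\Delta_{1,j}/\Delta_{1,j-1}\big)^{\la_j+\rho_j},&\rho_j&=\tfrac d4(2j-n-1)&&\text{(case A)},\\
e_\la&=\prod_{j=1}^\ell\big(\Delta_{j+1,\ell}/\Delta_{j,\ell}\big)^{\la_j+\rho_j},&\rho_j&=\tfrac d4(n_0+2j-2)+\tfrac{d_0}2&&\text{(cases I--III)}.
\end{align*}
The generalized Whittaker function is the Jacquet integral
\begin{equation}\label{jacquet}
\Psi_\la(X;\xi)=\delta(X)^{1/2}\int_Ne_\la(X[u])\,\psi(u)\,du,\qquad X\in\CX_L .
\end{equation}
We view the roots of $N$ as linear forms in $\la$ which are positive on the cone
$$
\fc=\{0<\la_1<\dots<\la_\ell\},
$$
where the condition $0<\la_1$ is dropped in case A. Call $\la$ {\it admissible} if all roots of $N$ are positive on $\re\la$. By the Gindikin--Karpelevich theorem \cite[Ch.~IV, \S6]{He}, the integral (\ref{jacquet}) converges absolutely for admissible $\la$.

A smooth function $\Psi$ on $\CX_L$ is a {\it wave function} with parameter $\la$ if its extension
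$$
\widetilde\Psi(X[u])=\psi(u)^{-1}\delta(X)^{-1/2}\Psi(X)
$$
is an eigenfunction, with the same eigenvalues as $e_\la$, of all differential operators on $\CX$ invariant under the identity component of $G$. In particular (\ref{jacquet}) is a wave function. The invariant operators induce commuting Hamiltonians on $\CX_L$. For the metric $\tr(X^{-1}dX)^2$ in case A, and half of it otherwise, the Laplacian gives up to an additive constant
$$
\mathcal H_2=-\frac12\Delta_{\CX_L}+\sum_i\tr\big(X_i^{-1}X_{i-1}[\xi_i]\big),
$$
where $X_0$ is to be read as $2X_1^\vee$ in cases II and III.

\subsection{Recursion operators and $\mathcal Q$-operators}

Fix $0\le a\le k_m$. Let $V^-\subset V$ be obtained by deleting the basis vectors $v_j$ with $j>\ell-a$ and, in cases I--III, also the dual basis vectors of $V_m$. Objects attached to $V^-$ are marked by a minus sign. Thus $G^-\subset G$ has rank $\ell-a$, $N^-=N\cap G^-$, and we take $\psi^-=\psi|_{N^-}$. For $Y\in\CX_L^-$ the block $Y_m$ has size $k_m-a$. We always extend $Y_m^{-1}$ by zero to $V_m$, and the empty determinant is $1$. For $\nu\in\CC$ put
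$$
\nu_i=\nu+\tfrac d4(k_i-a),\qquad t=\nu+\tfrac d4(a+1).
$$
We now define a kernel $Q(X,Y;\nu)$ on $\CX_L\times\CX_L^-$, and a factor $\gamma(\nu,\mu)$ for $\mu\in\CC^{\ell-a}$.

\subsubsection{General linear groups}

In case A put $\gamma(\nu,\mu)=\prod_{j=1}^{\ell-a}\Gamma(t-\mu_j)$ and
\begin{equation}\label{QA}
Q=(\det Y_m)^{-\frac{da}4}\prod_{i=1}^m\Big(\frac{\det X_i}{\det Y_i}\Big)^{\nu_i}
\exp\Big\{-\sum_{i=1}^m\tr Y_i^{-1}X_i-\sum_{i=2}^m\tr X_i^{-1}Y_{i-1}[\xi_i]\Big\}.
\end{equation}

\subsubsection{Orthogonal, symplectic and unitary groups}

In cases I--III let $\Sigma_i=X_i^{-1}+Y_i^{-1}$, $S_i=X_i+Y_i$, and
$$
s=\nu+\tfrac d4(n-a-1)+\tfrac{d_0}2,\qquad s_i=s-\tfrac d2(k_{i+1}+\dots+k_m),\quad 0\le i\le m .
$$
Define
\begin{equation}\label{QI}
Q=(\det Y_m)^{-\frac{da}4}\prod_{i=1}^m(\det X_i\det Y_i)^{-\nu_i}\,\CK_i ,
\end{equation}
where for $i\geq2$
\begin{equation}\label{Ki}
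\CK_i=\int_{\CP_{k_i}}(\det Z_i)^{2\nu_i}\exp\big\{-\tr Z_i\Sigma_i-\tr Z_i^{-1}S_{i-1}[\xi_i]\big\}\,dZ_i .
\end{equation}
Only the boundary factor $\CK_1$ depends on the case. In case I it is the integral (\ref{Ki}) for $i=1$, multiplied by $(\det S_0)^{-s_0}$. In case II,
\begin{equation}\label{KII}
\CK_1=\int_{\CP_{k_1}}\int_{\eta^\dagger=\epsilon\eta}\Big(\frac{\det Z_1}{\det\Sigma_1}\Big)^{s_0}
\exp\big\{-\tr Z_1\Sigma_1-\tr Z_1^{-1}\Sigma_1^\dagger[\xi_1+\eta]\big\}\,d\eta\,dZ_1 .
\end{equation}
In case III,
\begin{equation}\label{KIII}
\CK_1=(\det\Sigma_1)^{-2\nu_1}\int\prod_{j=2}^{k_1}T_{jj}^{\,4\nu_1-d(k_1-j)-1}\exp\{-\tr TT^*-\tr\theta\theta^*\}\,dT .
\end{equation}
Here $dT$ is the Lebesgue measure on upper triangular $k_1\times k_1$ matrices with $T_{11}=0$ and $T_{jj}>0$ for $j\ge2$, and $\theta$ is the unique strictly lower triangular matrix with
$$
T\theta-(T\theta)^\dagger=2\,(\Sigma_1^{1/2})^\dagger\,\xi_1\,\Sigma_1^{1/2}.
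$$

Attach the function $\tr A^{-1}B[f]$ to an arrow $A\xrightarrow{f}B$, an unlabelled arrow being the identity or the inclusion. In case I the exponent in (\ref{QI}) is then minus the sum over the arrows of the graph
$$
\xymatrix@R=7mm@C=7mm{
X_0 && X_1\ar[dl] && X_2\ar[dl] & \cdots & X_{m-1} && X_m\ar[dl]\\
& Z_1\ar[ul]_{\xi_1}\ar[dl]^{\xi_1} && Z_2\ar[ul]_{\xi_2}\ar[dl]^{\xi_2} && \cdots && Z_m\ar[ul]_{\xi_m}\ar[dl]^{\xi_m} &\\
Y_0 && Y_1\ar[ul] && Y_2\ar[ul] & \cdots & Y_{m-1} && Y_m\ar[ul]}
$$
Cases II and III differ from this only at the left end.

To write the Gamma factor, put
$$
\Gamma_k(s)=\prod_{j=0}^{k-1}\Gamma\big(s-\tfrac{dj}2\big),\qquad
C_k(s)=4^{ks}\,\Gamma_k(s)\,\Gamma_k\big(s+\tfrac{1-d_0}2\big),\qquad |k|=k_1+\dots+k_m .
$$
Let $c(s)$ be $C_{|k|}(s)$ in case I, $C_{|k|-k_1}(s)\Gamma_{k_1}(s_1)$ in case II, and $C_{|k|-1}(s)$ in case III. Then set
\begin{equation}\label{gamma}
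\gamma(\nu,\mu)=2^{-n_0s}\,\frac{c(s)}{C_{\ell-a}(s)}\prod_{j=1}^{\ell-a}\Gamma(t+\mu_j)\,\Gamma(t-\mu_j).
\end{equation}

\subsubsection{Recursion for generalized Whittaker functions}

\begin{te}\label{terec}
Let $\xi$ be arbitrary and let $\mu\in\CC^{\ell-a}$ be admissible for $N^-$. Suppose that $\re\nu-\frac d4(a-1)$ exceeds all $\re\mu_j$ in case A, and exceeds $0$ and all $|\re\mu_j|$ in cases I--III. Let $\la\in\CC^\ell$ be obtained by appending $a$ entries to $\mu$:
$$
\la=\big(\mu,\ \nu+\tfrac d4(a-1),\ \nu+\tfrac d4(a-3),\ \dots,\ \nu-\tfrac d4(a-1)\big).
$$
Then $\la$ is admissible, and
\begin{equation}\label{rec}
\int_{\CX_L^-}Q(X,Y;\nu)\,\Psi^-_\mu(Y)\,dY\ \doteq\ \gamma(\nu,\mu)\,\Psi_\la(X),
\end{equation}
all integrals being absolutely convergent.
\end{te}

For $a=0$ we have $\la=\mu$, so $Q$ is a Baxter $\mathcal Q$-operator of the open chain, with eigenvalue $\gamma(\nu,\la)$. The recursion kernels are its degenerations. Indeed, up to a power of $\det Y_m$, the integrand for $(a,\nu)$ arises from that for $(0,\nu-da/4)$ by letting $a$ rows and columns of $Y_m^{-1}$ tend to zero.

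\begin{ex}\label{exsplit}\rm
Let $\DD=\RR$, $k_1=\dots=k_m=a=1$, and $\xi_i=1$ for $i\ge2$. For $\mathfrak{so}_{2\ell}$ take $m=\ell-1$, a hyperbolic plane $V_0$ with an isotropic basis, and $\xi_1=(1,1)^t$. Put $X_0=\diag(e^{x_1},e^{-x_1})$, $X_i=e^{-x_{i+1}}$, likewise for $Y$, and $Z_i=e^{-z_i}$. Then
\begin{multline*}
Q=(e^{x_1}+e^{y_1})^{-2\nu}\int_{\RR^{\ell-1}}\exp\Big\{\nu\Big(\sum_{i=1}^{\ell}x_i+\sum_{i=1}^{\ell-1}(y_i-2z_i)\Big)-e^{z_1+x_1}-e^{z_1+y_1}\\
-\sum_{i=1}^{\ell-1}\big(e^{z_i-x_i}+e^{z_i-y_i}+e^{x_{i+1}-z_i}\big)-\sum_{i=1}^{\ell-2}e^{y_{i+1}-z_i}\Big\}\,dz .
\end{multline*}
This is the kernel $Q^{D_\ell}_{D_{\ell-1}}$ of \cite{GLO} with spectral parameter $\imath\nu$. Its binomial factor comes from the doubling kernel of $O(1,1)$.

For the other series put $X_i=e^{-x_i}$, $Y_i=e^{-y_i}$, $Z_i=e^{-z_i}$. Case A gives Givental's kernel. Case II with $\xi_1=1$ gives $Q^{C_\ell}_{C_{\ell-1}}$. Case I with $k_0=1$ and $\xi_1=1/\sqrt2$ gives $2^{-s_0}Q^{B_\ell}_{B_{\ell-1}}$, if the first variable is taken to be $Z_1=e^{z_1}/\Sigma_1$.
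\end{ex}

\subsection{Integral representations of non-abelian Toda chain eigenfunctions}

\subsubsection{Arbitrary parabolic subgroups}

Pass from $V$ to $V^-$ repeatedly with $a=1$, until only $V_0$ is left (the zero space in case A). The rank drops from $\ell$ to $\ell_0=\ell-|k|$. Let $X^{(j)}$ run over the space $\CX_L$ of the group of rank $j$ in this chain. With $X^{(\ell)}=X$, define
\begin{equation}\label{giv}
\Phi_\la(X;\xi)=\int e_{(\la_1,\dots,\la_{\ell_0})}(X^{(\ell_0)})\prod_{j=\ell_0+1}^{\ell}Q(X^{(j)},X^{(j-1)};\la_j)\,dX^{(j-1)} .
\end{equation}
We regard this as one multiple integral, which includes the variables in the factors $\CK_i$. Its integrand is an elementary function and is positive for real $\la$. Let $\Gamma_N(\la)$ be the product of the factors $\gamma(\la_j,(\la_1,\dots,\la_{j-1}))$ of all the steps, and let $K_L$ be the group of unitary matrices in $L$.

\begin{te}\label{temain}
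For every classical group $G$ and every $N$ there is $\varepsilon>0$ such that the following holds, with $\Omega=\fc+\{\la\in\RR^\ell:\ |\la|<\varepsilon\}$.

i) For every $\xi$ and $\re\la\in\fc$, the integral (\ref{giv}) converges absolutely and
$$
\Psi_\la(X;\xi)\ \doteq\ \Gamma_N(\la)^{-1}\,\Phi_\la(X;\xi).
$$

ii) For almost every $\xi$, the integral (\ref{giv}) converges absolutely for all $X$ and all $\la$ with $\re\la\in\Omega$, in particular for $\la\in\imath\RR^\ell$. It is a wave function with parameter $\la$, holomorphic in $\la$.

iii) For every $\xi$ whose $L$-orbit is open and every bounded measurable function $f$ on $K_L$, the conclusions of ii) hold for
$$
\int_{K_L}f(g)\,\Phi_\la(X[g];\xi^g)\,dg .
$$
\end{te}

The function in iii) corresponds to replacing $e_\la$ in (\ref{jacquet}) by $\int_{K_L} f(g)e_\la(X[g])dg$. Some characters must be excluded in ii): for $\xi=0$ and $N\ne1$, the Gindikin--Karpelevich formula for (\ref{jacquet}) is singular at $\la=0$.

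\begin{ex}\rm
Let $G=O(p+1,q+1)$ and $m=k_1=1$, so that $\xi\in\RR^{p,q}$. This is the setting of Bessel models. For $\la=(\mu,\nu)$,
$$
\Phi_\la=X_1^{-\nu}\int_{\CX_0}\int_0^\infty
\frac{z^{2\nu}\,e_\mu(Y_0)}{\det(X_0+Y_0)^{\nu+(p+q-2)/4}}\,
\exp\Big\{-\frac z{X_1}-\frac{X_0[\xi]+Y_0[\xi]}z\Big\}\frac{dz}z\,dY_0 .
$$
\end{ex}

\subsubsection{Matrix Toda chains}

When the blocks have equal size, we can remove a whole block at each step and obtain entire functions.

\begin{te}\label{tematrix}
Consider case A, I or II with $k_1=\dots=k_m=k$ and invertible $\xi_2,\dots,\xi_m$. In case I assume that $\xi_1$ is injective and that the $J_0$-orthogonal complement of its image contains no non-zero isotropic vector. In case II assume that $|(\xi_1+\eta)v|\ge c|v|$ for some $c>0$, all $v$ and all $\eta=\epsilon\eta^\dagger$. Then the iterated integral
\begin{equation}\label{matrix}
Q(\nu^{(m)})\cdots Q(\nu^{(1)})\,e_\mu ,
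\end{equation}
with $a=k$ at each step, converges absolutely for all $\nu^{(j)}\in\CC$ and $\mu\in\CC^{\ell_0}$. It is entire in these parameters and is a wave function, with $\la$ built as in Theorem \ref{terec}.
\end{te}

The hypothesis in case II holds if $k=1$ and $\xi_1\ne0$. It also holds if $\dagger=*$, $\epsilon=-1$ and $\xi_1$ is positive definite. Over $\RR$ the theorem thus covers matrix chains of types $B$, $C$, $D$, attached to $O(mk+k,mk)$, $Sp_{2mk}(\RR)$ and $O(mk+k,mk+k)$. By Example \ref{exsplit}, the case $k=1$ gives the four Givental-type representations of \cite{GLO}. In case A over $\RR$ with $\xi_i=1$, inverting all matrices turns (\ref{matrix}) into O'Connell's integral, whose convergence is proved in \cite{O}.

\section{Part II. Proofs}

We use the following standard integrals; for the first two see \cite[Ch.~VII]{FK}. If $\re s>\frac d2(k-1)$, then
\begin{gather}
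\int_{\CP_k}e^{-\tr ZR}(\det Z)^s\,dZ\doteq\Gamma_k(s)(\det R)^{-s},\label{siegel}\\
\int_{\CP_k}(\det A)^{-s}\det(1+A^{-1})^{-2s}\,dA\doteq\Gamma_k(s)^2/\Gamma_k(2s).\label{beta}
\end{gather}
If $Z\in\CP_k$ and $S\in\CP_l$, then
\begin{equation}\label{gauss}
\int_{\DD^{k\times l}}e^{-\tr ZyS^{-1}y^*+2\imath\tr y\xi}\,dy\doteq(\det Z)^{-dl/2}(\det S)^{dk/2}\,e^{-\tr Z^{-1}S[\xi]} .
\end{equation}
We also need the rule for completing a square. For positive definite $P,P'$ and a matrix $f$, put $M=P'^{-1}+fP^{-1}f^*$. Then
\begin{equation}\label{square}
\min_v\big(P[v]+P'[p+fv]\big)=M^{-1}[p],\qquad \det(P+P'[f])=\det P\,\det P'\,\det M .
\end{equation}

\subsection{Integration over a Heisenberg subgroup}

In this subsection and the next, $G$ is an isometry group. Let $U$ be the span of the $v_j$ with $j>\ell-a$, so that $U^\perp=U\oplus V^-$. For $X\in\CX$ and $Y\in\CX^-$, let $D(X,Y)$ be the determinant of the Hermitian form
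$$
w+v\longmapsto X[w+v]+Y[v],\qquad w\in U,\quad v\in V^- .
$$
It is invariant under the simultaneous action of $G^-$ on $X$ and $Y$. For $a=0$ it is $\det(X+Y)$.

Write $k=k_m$ and $V=V_{-m}\oplus V'\oplus V_m$. Let $J'$, $G'$, $\CX'$ be the form, the group and the symmetric space of $V'$. The Heisenberg subgroup $H\subset N$ consists of the maps
$$
h(w,v,w')=\big(w,\ v+xw,\ w'+yv+(z+\tfrac12yx)w\big),\qquad y=-x^\dagger J',\quad z\in\fz_k,
$$
and has Haar measure $dy\,dz$.

\begin{lem}\label{lemdet}
Let $X=\diag(A^\vee,X',A)$ and $Y=\diag(B^\vee,Y',B)$, where $A\in\CP_k$, $B\in\CP_{k-a}$, and $X',Y'\in\CX'$ are arbitrary. Put
$$
\Sigma=A^{-1}+B^{-1},\qquad S=X'+Y',\qquad R=\Sigma+yS^{-1}y^*,
$$
with $B^{-1}$ extended by zero. There is $z_0\in\fz_k$, independent of $z$, such that
\begin{equation}\label{det}
D(X[h],Y)=\det A\,\det B\,\det S\,(\det R)^2\det(1+\zeta\zeta^*),
\end{equation}
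where $\zeta\in\fz_k$ is defined by $z+z_0=R^{1/2}\zeta(R^{1/2})^\dagger$.
\end{lem}

{\it Proof.} Let $\iota:V_m^-\to V_m$ be the inclusion. We need the determinant of the following form in $(w,v,w')\in V_{-m}\oplus V'\oplus V_m^-$:
$$
\Sigma^\dagger[w]+X'[v+xw]+Y'[v]+A[\iota w'+p]+B[w'],\qquad p=yv+(z+\tfrac12yx)w .
$$
By (\ref{square}), eliminating $w'$ contributes the factor $\det A\det B\det\Sigma$ and replaces the last two terms by $\Sigma^{-1}[p]$. Next, with $\tilde v=v+S^{-1}X'xw$,
$$
X'[v+xw]+Y'[v]=S[\tilde v]+(X'^{-1}+Y'^{-1})^{-1}[xw],\qquad p=y\tilde v+(z+z_0)w,
$$
where $z_0=x^\dagger J'bx$ and $b=S^{-1}X'-\frac12$.

We now use twice that $X',Y'\in G'$. First, $b=(1+g)^{-1}-\frac12$ with $g=X'^{-1}Y'\in G'$. Hence $J'^{-1}b^\dagger J'=(1+g^{-1})^{-1}-\frac12=-b$, which gives $z_0\in\fz_k$. Second, $X'^{-1}+Y'^{-1}=J'^{-1}S^\dagger J'$. As $J'$ is unitary and $y^\dagger=-\epsilon J'x$, this gives
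$$
\Sigma^\dagger+(X'^{-1}+Y'^{-1})^{-1}[x]=\Sigma^\dagger+(S^\dagger)^{-1}[y^\dagger]=R^\dagger .
$$
So the remaining form is $R^\dagger[w]+S[\tilde v]+\Sigma^{-1}[y\tilde v+(z+z_0)w]$. By (\ref{square}), eliminating $\tilde v$ contributes $\det S\det R/\det\Sigma$. It leaves the form in $w$ with matrix
$$
R^\dagger+R^{-1}[z+z_0]=(R^\dagger)^{1/2}(1+\zeta^*\zeta)(R^\dagger)^{1/2}.
$$
The product of the three determinants is (\ref{det}). $\Box$

Let $I_k(s)=\int_{\fz_k}\det(1+\zeta\zeta^*)^{-s}d\zeta$. The Jacobian of $\zeta\mapsto R^{1/2}\zeta(R^{1/2})^\dagger$ is $(\det R)^{\beta_k}$, as one sees by diagonalizing $R$. Therefore
\begin{equation}\label{centre}
\int_{\fz_k}D(X[h],Y)^{-s}dz=I_k(s)\,(\det A\det B\det S)^{-s}(\det R)^{\beta_k-2s}.
\end{equation}
Represent the last factor by (\ref{siegel}) and integrate over $y$ by (\ref{gauss}). For any $\xi:V_m\to V'$ we obtain
\begin{multline}\label{layer}
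\int_HD(X[h],Y)^{-s}e^{2\imath\tr y\xi}\,dh\doteq\frac{I_k(s)}{\Gamma_k(2s-\beta_k)}\,(\det A\det B)^{-s}(\det S)^{-s+dk/2}\\
\times\int_{\CP_k}(\det Z)^{2s-2r_m}\exp\{-\tr Z\Sigma-\tr Z^{-1}S[\xi]\}\,dZ .
\end{multline}
Fubini's theorem applies if the right side is finite for $\xi=0$ and with $s$ replaced by $\re s$. This requires $I_k(\re s)<\infty$ and $\re(2s-2r_m)>\frac d2(k-1)$. The last inequality is the same as $\re s>\rho_\ell$.

\subsection{The Gamma factors}

The next lemma evaluates the spherical zeta integral of the doubling method \cite{PSR} and integrals of Hua's type \cite{Hu}. We derive both from Lemma \ref{lemdet}, in order to have them uniformly in our normalization.

\begin{lem}\label{lemgamma}
i) Let $t=s-\rho_\ell$ and suppose that $\re t>|\re\mu_j|$ for all $j$. Then, with absolute convergence,
$$
\int_\CX\det(X+Y)^{-s}e_\mu(X)\,dX\doteq\frac{2^{-n_0s}}{C_\ell(s)}\prod_{j=1}^\ell\Gamma(t+\mu_j)\Gamma(t-\mu_j)\cdot e_\mu(Y).
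$$

ii) For $\re s>\frac d2(k-1)+\frac{d_0}2$, the integral $I_k(s)$ converges and $I_k(s)\doteq\Gamma_k(2s-\beta_k)/C_k(s)$.
\end{lem}

We shall use Landau's theorem on Laplace transforms of positive measures \cite[Ch.~II, Theorem 5b]{W}: the abscissa of convergence is a singular point. Restricting to lines gives the following form of it.

\begin{lem}\label{landau}
Let $F(\la)=\int e^{(\la,x)}dM(x)$, where $M$ is a positive measure on $\RR^\ell$, and let $\Omega\subset\RR^\ell$ be open and convex. Suppose that on a non-empty open subset of $\Omega$ the integral converges and agrees with a function which is real analytic on $\Omega$. Then it converges on all of $\Omega$.
\end{lem}

{\it Proof of Lemma \ref{lemgamma}.} Note first that
\begin{equation}\label{CC}
C_k(s)\,C_{k'}(s-dk/2)\doteq C_{k+k'}(s).
\end{equation}
For $k=1$ we have $I_1(s)\doteq\Gamma(s-d_0/2)/\Gamma(s)$, and ii) is the duplication formula.

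The stabilizer of the flag defining $e_\mu$ is transitive on $\CX$ and acts on $e_\mu$ by a character. So in i) we may take $Y=1$. If $\ell=0$, then $\CX$ is a point and the integral is $2^{-n_0s}$. If $\ell>0$, decompose $V$ as in Lemma \ref{lemdet} with $k=1$ and $a=0$, but with $v_\ell$ spanning the {\it last} summand. Then $e_\mu$ is $H$-invariant and equals $A^{-\mu_\ell-\rho_\ell}e_{(\mu_1,\dots,\mu_{\ell-1})}(X')$, and the measure has density $A^{2\rho_\ell}$. By (\ref{layer}) with $\xi=0$, the integral of $\det(X[h]+1)^{-s}$ over $H$ is a constant times
$$
C_1(s)^{-1}\,\Gamma(2t)\,A^{-s}(1+A^{-1})^{-2t}\det(X'+1)^{-s+d/2}.
$$
The integral over $A$ is
$$
\Gamma(2t)\int_{\CP_1}A^{-t-\mu_\ell}(1+A^{-1})^{-2t}dA\doteq\Gamma(t+\mu_\ell)\Gamma(t-\mu_\ell).
$$
In the remaining integral over $X'$, both $s$ and $\rho_\ell$ have decreased by $d/2$, so $t$ is unchanged. Induction and (\ref{CC}) prove i).

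For ii), take $m=1$, $k_0=0$, $k_1=k$ and large real $s$, and let the $v_j$ span the last summand. For $\mu_j=\frac d4(k+1-2j)$ we have $e_\mu=(\det A)^{-\beta_k/2}$. By i), the integral with $Y=1$ is a constant times $\Gamma_k(s-\beta_k/2)^2/C_k(s)$. By (\ref{centre}) and (\ref{beta}), it also equals
$$
I_k(s)\int_{\CP_k}(\det A)^{-s+\beta_k/2}\det(1+A^{-1})^{\beta_k-2s}dA\doteq I_k(s)\,\frac{\Gamma_k(s-\beta_k/2)^2}{\Gamma_k(2s-\beta_k)} .
$$
This proves ii) for large $s$. The asserted value is holomorphic in the stated half-plane, so Lemma \ref{landau} extends the result there. $\Box$

Since $n\ge2k$, formula (\ref{layer}) now holds for all $\re s>\rho_\ell$, with first factor $1/C_k(s)$.

\subsection{Evaluation of the kernels: Proof of Theorem \ref{terec}}

\subsubsection{Reduction to a Fourier coefficient}

Every root of $N$ which is not a root of $N^-$ involves one of the last $a$ coordinates of $\la$, and is not a difference of two of them. These coordinates have real parts at least $\re\nu-\frac d4(a-1)$. Hence $\la$ is admissible.

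We next give an $N^-$-invariant kernel $\CD$ on $\CX\times\CX^-$ such that
\begin{equation}\label{section}
\int_{\CX^-}\CD(X,Y)\,e_\mu(Y)\,dY\doteq\gamma_0\,e_\la(X).
\end{equation}
In case A put $\sigma=\nu+dn/4$ and
$$
\CD(X,Y)=(\det X)^{\sigma-da/4}(\det Y)^{-\sigma}\exp\{-\tr Y^{-1}X^-\},
$$
where $X^-$ is the restriction of $X$ to $V^-$. By definition, $e_\la(X)=(\det X)^{\sigma-da/4}(\det X^-)^{-\sigma}e_\mu(X^-)$. So (\ref{section}) is Gindikin's Gamma integral \cite[Ch.~VII]{FK} in the variable $Y^{-1}$. It converges for $\re(t-\mu_j)>0$, and $\gamma_0=\prod_j\Gamma(t-\mu_j)=\gamma(\nu,\mu)$.

In cases I--III put $\CD=D^{-s}$. Let $X^-$ be the form $v\mapsto\min_{w\in U}X[w+v]$ on $V^-$. The Iwasawa decomposition relative to the stabilizer of $U$ shows that $X^-\in\CX^-$. With $\Delta=\Delta_{\ell-a+1,\ell}(X)$ we have
$$
D(X,Y)=\Delta\det(X^-+Y),\qquad e_\la(X)=\Delta^{-s}e_\mu(X^-),
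$$
the latter because $\la_j+\rho_j=s$ for $j>\ell-a$. As $s-\rho_{\ell-a}=t$, Lemma \ref{lemgamma} i) for $G^-$ gives (\ref{section}) with $\gamma_0=\gamma(\nu,\mu)/c(s)$.

Insert (\ref{section}) into (\ref{jacquet}). Write the point of $\CX^-$ as $Y[u']$ with $Y\in\CX_L^-$, $u'\in N^-$, and replace $u$ by $uu'$. Since $\CD(X[uu'],Y[u'])=\CD(X[u],Y)$, we get
\begin{equation}\label{unfold}
\gamma_0\Psi_\la(X)\doteq\int_{\CX_L^-}\Big\{\delta(X)^{1/2}\delta^-(Y)^{1/2}\int_N\CD(X[u],Y)\,\psi(u)\,du\Big\}\,\Psi_\mu^-(Y)\,dY .
\end{equation}
Taking absolute values amounts to replacing $\nu,\mu$ by their real parts and $\xi$ by $0$. The left side is then finite, which justifies the changes of order.

It remains to show that the expression in braces is a constant times $Q$ in case A, and a constant times $Q/c(s)$ otherwise. Applied to $\re\nu$, this also bounds the integrals inside $Q$, and so proves the absolute convergence in (\ref{rec}).

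\subsubsection{General linear groups}

The exponent of $\CD(X[u],Y)$ is
$$
-\sum_i\tr Y_i^{-1}X_i-\sum_{j>i}\tr X_ju_{ji}Y_i^{-1}u_{ji}^* .
$$
By (\ref{gauss}), integration over the block $u_{ji}$ gives $(\det X_j)^{-dk_i/2}(\det Y_i)^{dk_j/2}$. For $j=i+1$ there is the additional factor $\exp\{-\tr X_j^{-1}Y_i[\xi_j]\}$. The total exponent of $\det X_i$ in the braces is
$$
\sigma-\tfrac{da}4-\tfrac d2\sum_{j<i}k_j+r_i=\nu_i .
$$
That of $\det Y_i$ is $-\sigma+\frac d2\sum_{j>i}k_j+r_i^-$, which is $-\nu_i$ for $i<m$ and $-\nu_m-da/4$ for $i=m$. This is (\ref{QA}).

\subsubsection{Orthogonal, symplectic and unitary groups}

We have $s_i-r_i=\nu_i$ and
$$
\delta(X)^{1/2}\delta^-(Y)^{1/2}=(\det Y_m)^{-da/4}\prod_{i=1}^m(\det X_i\det Y_i)^{r_i}.
$$
Also $s-\rho_\ell=\nu-\frac d4(a-1)$ has positive real part. So it suffices to prove that, for $\re s>\rho_\ell$,
\begin{equation}\label{fourier}
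\int_ND(X[u],Y)^{-s}\psi(u)\,du\doteq\frac1{c(s)}\prod_{i=1}^m(\det X_i\det Y_i)^{-s_i}\,\CK_i .
\end{equation}

Let $m\ge2$. Write $u=u'h$ with $u'\in N'=N\cap G'$ and $h\in H$, and let $X',Y'$ be the blocks of $X,Y$ on $V'$. Integrate over $h$ by (\ref{layer}), with $S=X'[u']+Y'$ and $\xi=\xi_m$. The image of $\xi_m$ lies in $V_{m-1}$, which $N'$ fixes pointwise. Hence $S[\xi_m]=S_{m-1}[\xi_m]$ {\it does not depend on} $u'$, and the result is
$$
C_{k_m}(s)^{-1}(\det X_m\det Y_m)^{-s}\,\CK_m\cdot\det(X'[u']+Y')^{-s_{m-1}} .
$$
The remaining integral over $u'$ is (\ref{fourier}) for $V'$, with $a=0$ and $s_{m-1}$ in place of $s$. The difference $s-\rho_\ell$ is unchanged. By induction and (\ref{CC}) we are reduced to $m=1$.

In case I, the statement for $m=1$ is (\ref{layer}). In cases II and III we have $V'=0$ and $N=\fz_k$. With $\Sigma=\Sigma_1$ and $z=\Sigma^{1/2}\zeta(\Sigma^{1/2})^\dagger$, Lemma \ref{lemdet} reads
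\begin{equation}\label{last}
\frac{D(X[h],Y)}{\det X_1\det Y_1}=(\det\Sigma)^2\det(1+\zeta\zeta^*)=\det\Sigma\,\det\big(\Sigma+z(\Sigma^\dagger)^{-1}z^*\big).
\end{equation}

{\it Case II.} Represent the $(-s)$-th power of the last determinant by (\ref{siegel}). The integrand is then a Gaussian in $z\in\DD^{k\times k}$, restricted to $\fz_k$. The Fourier transform of the restriction is the integral of the full Fourier transform (\ref{gauss}) over $\xi_1+\fz_k^\perp$, where $\fz_k^\perp=\{\eta:\eta^\dagger=\epsilon\eta\}$. This gives $\Gamma_k(s)^{-1}(\det X_1\det Y_1)^{-s}$ times (\ref{KII}). Fubini's theorem applies because $I_k(\re s)<\infty$.

{\it Case III.} Now $\DD=\RR$ or $\CC$, and $\zeta$ is skew-symmetric. We claim that
\begin{equation}\label{skew}
C_{k-1}(s)\det(1+\zeta\zeta^*)^{-s}\doteq\int\prod_{j=2}^kT_{jj}^{\,4s-2d(k-j)-1}\exp\Big\{-\tr TT^*-\sum_{i<j}|(\zeta T)_{ij}|^2\Big\}dT,
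\end{equation}
with $T$ as in (\ref{KIII}). For $k=1$ this is trivial. For $k>1$ write
$$
\zeta=\begin{pmatrix}\zeta'&b\\-b^t&0\end{pmatrix},\qquad M=1+\zeta'\zeta'^*,\qquad
1+\zeta\zeta^*=\begin{pmatrix}M+bb^*&-\zeta'\bar b\\-(\zeta'\bar b)^*&1+|b|^2\end{pmatrix}.
$$
We have $\overline M=1+\zeta'^*\zeta'$, so $M^{-1}\zeta'=\zeta'\overline M^{-1}$ is skew-symmetric and $b^*M^{-1}\zeta'\bar b=0$. Hence $(M+bb^*)^{-1}\zeta'\bar b=M^{-1}\zeta'\bar b$, and the Schur complement of the upper left block is
$$
1+(1-\zeta'^*M^{-1}\zeta')[\bar b]=1+\overline M^{-1}[\bar b]=1+M^{-1}[b].
$$
It follows that $\det(1+\zeta\zeta^*)=\det M\,(1+M^{-1}[b])^2$. By (\ref{square}), the integral over the last column $(w,\tau)$ of $T$ is
\begin{align*}
\int\tau^{4s-1}e^{-\tau^2-|w|^2-|\zeta'w+b\tau|^2}dw\,d\tau
&\doteq\Gamma(2s)(\det M)^{-d/2}(1+M^{-1}[b])^{-2s}\\
&\doteq C_1(s)(\det M)^{s-d/2}\det(1+\zeta\zeta^*)^{-s}.
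\end{align*}
The integral over the other columns is (\ref{skew}) for $\zeta'$ and $s-d/2$. This proves the claim by induction.

The linear map $\zeta\mapsto((\zeta T)_{ij})_{i<j}$ is triangular with respect to the columns, with Jacobian $\prod_{j\ge2}T_{jj}^{d(j-1)}$. So its adjoint is invertible, which is the existence and uniqueness of $\theta$. Moreover $\tr z\xi_1=\tr\zeta T\theta$, and the right side involves only the entries $(\zeta T)_{ij}$ with $i<j$. Insert (\ref{skew}) into the middle expression of (\ref{last}), use $dz=(\det\Sigma)^{\beta_k}d\zeta$, and perform the Gaussian integral over these entries. As $2s-\beta_k=2\nu_1$, we get $C_{k-1}(s)^{-1}(\det X_1\det Y_1)^{-s}$ times (\ref{KIII}). Fubini's theorem again applies because $I_k(\re s)<\infty$.

This proves (\ref{fourier}) and Theorem \ref{terec}. $\Box$

\subsection{Growth of the potential: Proof of Theorem \ref{tematrix}}

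The integrand of (\ref{matrix}) is $e^{-\CF}$ times powers of determinants, where $\CF$ is a sum of non-negative traces. Let $w$ denote the collection of integration variables. Let $|w|$ be the sum of the Riemannian distances from $1$ of the positive definite variables, and of the numbers $\log(1+|\eta|)$. We claim that for some $c>0$, locally uniformly in $X$,
\begin{equation}\label{growth}
\CF(w)\ge e^{c|w|}-2 .
\end{equation}

Put $E=\CF(w)+2$. Call a positive definite matrix {\it controlled} if its eigenvalues lie in $[E^{-C},E^C]$, with $C$ independent of $w$. We show that at each step, control of the $X_i$ implies control of the $Z_i$ and $Y_i$. We use that $\tr A^{-1}B\le E$ implies $B\le EA$ for $B\geq0$.

In case A we have $X_i\le EY_i$ and $Y_i[\xi_{i+1}]\le EX_{i+1}$, which control $Y_i$. In cases I and II we have
$$
E^{-1}X_{i-1}[\xi_i]\le Z_i\le EX_i,\qquad Z_i\le EY_i\quad(i<m),\qquad Y_{i-1}[\xi_i]\le EZ_i .
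$$
In case II with $i=1$, the last inequality is omitted and $X_0[\xi_1]$ is replaced by $X_1^\vee[\xi_1+\eta]$. By the hypotheses on $\xi$, the first pair of inequalities controls all $Z_i$ and gives $|\eta|\le E^C$. The others then control $Y_1,\dots,Y_{m-1}$.

In case I, $Y_0$ remains. Its spectrum is stable under inversion, so it is enough to bound its largest eigenvalue $y$. If $y>1$, a corresponding unit eigenvector $v$ is isotropic, since $y^2v^\dagger J_0v=v^\dagger J_0v$. The vector $v'$ defined by $v'^\dagger J_0=v^*$ is isotropic too, so $v^*\xi_1\ne0$ by hypothesis. By compactness, $|v^*\xi_1|^2\ge c$ for all isotropic unit vectors $v$. Hence $cy\le\tr Y_0[\xi_1]\le E\tr Z_1$, and $Y_0$ is controlled. Altogether $|w|\le C\log E$, which is (\ref{growth}).

The determinant factors grow at most exponentially in $|w|$, locally uniformly in $X$ and the parameters. The volume of $\{|w|\le r\}$ grows at most exponentially in $r$. So (\ref{matrix}) converges absolutely and locally uniformly, and is continuous in $X$ and entire in the parameters. For $\re\nu^{(m)}\gg\dots\gg\re\nu^{(1)}\gg1+|\mu|$ it is a multiple of $\Psi_\la$, by Theorem \ref{terec}. The eigenvalue equations, read in the sense of distributions, continue analytically to all parameters. Smoothness follows from ellipticity of the Laplacian. $\Box$

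\subsection{Convergence near the unitary axis: Proof of Theorem \ref{temain}}

Part i) follows by iterating Theorem \ref{terec} with $a=1$, first for $\re\la$ and then for $\la$.

For a general $N$ the potential need not be proper, so the preceding argument does not apply. We average over characters instead, and transfer convergence from a minimal parabolic subgroup by Lemma \ref{landau}. The lemma applies because the integrand of (\ref{giv}) is a positive function times the exponential of a linear form in $\la$.

The Gamma functions in the numerator and denominator of $\Gamma_N(\la)$ have arguments
$$
\la_j\pm\la_i+\tfrac d2\quad(i<j),\qquad \la_j+\rho_i,\qquad \la_j+\rho_i+\tfrac{1-d_0}2 ;
$$
in case A only $\la_j-\la_i+\frac d2$ occurs. All the constant terms are positive. Indeed, $\rho_i\ge d_0/2$, and $\rho_i$ vanishes only if $i=1$ and $n_0=d_0=0$, when $\la_j+\rho_1$ does not occur in (\ref{gamma}). So $\Gamma_N^{\pm1}$ is analytic on $\Omega$ if $\varepsilon$ is small.

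Let $\pi(u)$ be the collection of the blocks of $u\in N$ that are paired with the $\xi_i$. This is a homomorphism onto a Euclidean space, with kernel $[N,N]$. For fixed $b>0$ put
$$
E_\la(X)=\int_Ne_\la(X[u])\,e^{-b|\pi(u)|^2}du .
$$
By i), for $\la\in\fc$,
\begin{equation}\label{average}
\int\Phi_\la(X;\xi)\,e^{-|\xi|^2/b}\,d\xi\doteq\Gamma_N(\la)\,\delta(X)^{1/2}E_\la(X).
\end{equation}
By Lemma \ref{landau}, if the integral on one side converges throughout $\Omega$, so does the integral on the other side. The same holds after integrating both sides over a compact set of points $X$.

{\it Step 1: the minimal parabolic subgroup.} Let $N_{\min}\supset N$ be the maximal unipotent subgroup opposite to the flag defining $e_\la$. For it all $k_i$ with $i\ge1$ equal $1$. The space $V_0$ is a hyperbolic plane if $n_0=d_0=0$, and is anisotropic or zero otherwise. So we are in case A, I or II, and $\nu_i=\nu$.

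In case II, integration over $\eta$ replaces $(Z_1/\Sigma_1)^{s_0}$ by a constant times $(Z_1/\Sigma_1)^\nu$. In case I, either $\det S_0$ is constant or $s_0=\nu$. Hence, in logarithmic coordinates $w$ on a Euclidean space, for real $|\la|\le1$,
$$
\Phi_\la(1;\xi)\le C\int e^{C|\la||w|-\CF_\xi(w)}\,dw ,
$$
with $C$ independent of $\xi$. Let $\xi_\alpha$ be the simple root components of $\xi$. These are the $\xi_i$, with $\xi_1$ split into its two coordinates when $V_0$ is a hyperbolic plane. Each term of $\CF_\xi$ is positive and is either independent of $\xi$ or proportional to some $|\xi_\alpha|^2$. Apply (\ref{growth}) to a character with all $|\xi_\alpha|=1$, taking $\eta=0$ in case II. With $\tau=\min(1,\min_\alpha|\xi_\alpha|^2)$ we get $\CF_\xi\ge\tau e^{c|w|}-2$. As $e^{-x}\le x^{-1/4}$ for $x>0$,
$$
e^{-\CF_\xi(w)}\le e^2\,\tau^{-1/4}e^{-c|w|/4}.
$$
The function $\tau^{-1/4}$ is integrable against a Gaussian in $\xi$. So for $X=1$ and $b=1$ the left side of (\ref{average}) converges when $|\la|<\varepsilon$, if $\varepsilon$ is small. It also converges on $\fc$, hence on $\Omega$ by H\"older's inequality. We conclude that
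\begin{equation}\label{minimal}
\int_{N_{\min}}e_\la(u^*u)\,e^{-|\pi_{\min}(u)|^2}du<\infty,\qquad\la\in\Omega .
\end{equation}
An estimate of the same kind for Harish-Chandra's function $\Xi$ is in \cite[Appendix B]{BP}.

{\it Step 2: local integrability for general $N$.} Write elements of $N_{\min}$ as $u'u$ with $u'\in N_{\min}\cap L$ and $u\in N$. The restriction of $\pi_{\min}$ to $N$ factors through $\pi$, so for a suitable $b$
$$
|\pi_{\min}(u'u)|^2\le2|\pi_{\min}(u')|^2+b|\pi(u)|^2 .
$$
By (\ref{minimal}), for each $\la\in\Omega$ there is $u'$ with $E_\la(X^\circ)<\infty$, where $X^\circ=u'^*u'$. Inequalities $C^{-1}X^\circ\le X\le CX^\circ$ are preserved by the action of $u$, and $e_\la$ is a product of powers of Gram determinants. Hence $E_\la(X)$ is finite and locally bounded in $X$.

It follows that the left side of (\ref{average}) is locally integrable in $X$ for all $\la\in\Omega$. Take countably many compact sets and the rational points of $\Omega$, and use H\"older's inequality for the other points. We find that for almost every $\xi$, the functions
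$$
\Phi_\la(X;\xi)\qquad\text{and}\qquad\overline\Phi_\la(X;\xi)=\int_{K_L}\Phi_\la(X[g];\xi^g)\,dg
$$
are locally integrable in $X$ for all $\la\in\Omega$. For the second function we used that $K_L$ preserves $|\xi|$.

For $\overline\Phi$ this property depends only on the $L$-orbit of $\xi$. To see this, let $L=K_LB_L$ be the Iwasawa decomposition in which the solvable factor $B_L$ fixes the flag defining $e_\la$. By (\ref{jacquet}) and i), for $p\in B_L$ and $\la\in\fc$,
$$
\Phi_\la(X[p];\xi^p)=\chi_\la(p)\,\Phi_\la(X;\xi),
$$
where $\chi_\la$ is a positive character and $\log\chi_\la$ is affine in $\la$. By uniqueness of Laplace transforms, the identity holds in $[0,\infty]$ for all real $\la$. Fix $l\in L$, and for $g\in K_L$ write $lg=g'p$. Then $p$ stays in a compact set, and $g\mapsto g'$ is a diffeomorphism of $K_L$. So $\overline\Phi_\la(X[l];\xi^l)\le C\,\overline\Phi_\la(X;\xi)$ with $C$ independent of $X$. An open orbit has positive measure, so $\overline\Phi_\la$ is locally integrable for {\it every} $\xi$ in such an orbit.

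{\it Step 3: convergence at every point.} Let $F_\la$ be $\Phi_\la(\,\cdot\,;\xi)$ or $\overline\Phi_\la(\,\cdot\,;\xi)$, and suppose that it is locally integrable for all $\la\in\Omega$. Then its extension $\widetilde F_\la$ is a holomorphic function of $\la\in\Omega+\imath\RR^\ell$ with values in $L^1_{\rm loc}(\CX)$.

Let $\phi(X,X')\ge0$ be a non-zero smooth kernel, given by a compactly supported function of the distance. It acts on $e_\la$, and on all its translates, by an entire function $\hat\phi(\la)$ which is positive for real $\la$. By i), for $\re\la\in\fc$,
\begin{equation}\label{mean}
\int_\CX\phi(X,X')\,\widetilde F_\la(X')\,dX'=\hat\phi(\la)\,\widetilde F_\la(X).
\end{equation}
The left side is holomorphic for $\re\la\in\Omega$. So for each $X$ the function $F_\la(X)$ extends analytically from $\fc$ to $\Omega$. By Lemma \ref{landau}, its defining integral converges on $\Omega$. It therefore converges absolutely and is holomorphic on $\Omega+\imath\RR^\ell$, and (\ref{mean}) holds there.

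Given $\la$, choose $\phi$ so concentrated that $\hat\phi(\la)\ne0$. Then (\ref{mean}) shows that $\widetilde F_\la$ is smooth. The eigenvalue equations hold for $\re\la\in\fc$ and continue analytically. This proves ii).

Finally, the integral in iii) is dominated by $\sup|f|\cdot\overline\Phi_{\re\la}$. For $\re\la\in\fc$ it is a constant times $\Gamma_N(\la)$ times the Jacquet integral of $\int f(g)e_\la(X[g])dg$, with the character $\psi$. So it satisfies (\ref{mean}) and the eigenvalue equations, and the same continuation proves iii). $\Box$

\begin{thebibliography}{GKLO}

\bibitem[BDK]{BDK} N.~Belousov, S.~Derkachov, S.~Khoroshkin, {\it BC Toda chain I, II}, arXiv:2603.16380, arXiv:2603.16387.

\bibitem[BP]{BP} R.~Beuzart-Plessis, {\it A local trace formula for the Gan--Gross--Prasad conjecture for unitary groups: the Archimedean case}, Ast\'erisque 418 (2020).

\bibitem[Ch]{Ch} R.~Chhaibi, {\it Littelmann path model for geometric crystals, Whittaker functions on Lie groups and Brownian motion}, arXiv:1302.0902.

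\bibitem[FK]{FK} J.~Faraut, A.~Kor\'anyi, {\it Analysis on Symmetric Cones}, Oxford University Press, 1994.

\bibitem[GKLO]{GKLO} A.~Gerasimov, S.~Kharchev, D.~Lebedev, S.~Oblezin, {\it On a Gauss--Givental representation of quantum Toda chain wave function}, Int. Math. Res. Not. (2006).

\bibitem[GL]{GL} A.~Gerasimov, D.~Lebedev, {\it On universal Baxter operator for classical groups}, arXiv:1104.0420.

\bibitem[GLO]{GLO} A.~Gerasimov, D.~Lebedev, S.~Oblezin, {\it New integral representations of Whittaker functions for classical Lie groups}, arXiv:0705.2886.

\bibitem[GLO1]{GLO1} A.~Gerasimov, D.~Lebedev, S.~Oblezin, {\it Baxter operator and Archimedean Hecke algebra}, arXiv:0706.3476.

\bibitem[Gi]{Gi} A.~Givental, {\it Stationary phase integrals, quantum Toda lattices, flag manifolds and the mirror conjecture}, Amer. Math. Soc. Transl. (2) 180 (1997), 103--115.

\bibitem[He]{He} S.~Helgason, {\it Groups and Geometric Analysis}, Academic Press, 1984.

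\bibitem[Hz]{Hz} C.~S.~Herz, {\it Bessel functions of matrix argument}, Ann. of Math. 61 (1955), 474--523.

\bibitem[Hu]{Hu} L.~K.~Hua, {\it Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains}, Amer. Math. Soc., 1963.

\bibitem[I]{I} T.~Ishii, {\it Whittaker functions on orthogonal groups of odd degree}, J. Lie Theory 23 (2013), 85--112.

\bibitem[IM]{IM} T.~Ishii, T.~Miyazaki, {\it Calculus of archimedean Rankin--Selberg integrals with recurrence relations}, arXiv:2006.04095.

\bibitem[IS]{IS} T.~Ishii, E.~Stade, {\it New formulas for Whittaker functions on $GL(n,\RR)$}, J. Funct. Anal. 244 (2007), 289--314.

\bibitem[Ja]{Ja} H.~Jacquet, {\it Fonctions de Whittaker associ\'ees aux groupes de Chevalley}, Bull. Soc. Math. France 95 (1967), 243--309.

\bibitem[Ja1]{Ja1} H.~Jacquet, {\it Archimedean Rankin--Selberg integrals}, Contemp. Math. 489 (2009), 57--172.

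\bibitem[La]{La} T.~Lam, {\it Whittaker functions, geometric crystals, and quantum Schubert calculus}, arXiv:1308.5451.

\bibitem[O]{O} N.~O'Connell, {\it Interacting diffusions on positive definite matrices}, arXiv:1910.03389.

\bibitem[PSR]{PSR} I.~Piatetski-Shapiro, S.~Rallis, {\it $L$-functions for the classical groups}, in: Lecture Notes in Math. 1254, Springer, 1987.

\bibitem[Ri]{Ri} K.~Rietsch, {\it A mirror symmetric solution to the quantum Toda lattice}, Comm. Math. Phys. 309 (2012), 23--49.

\bibitem[Sh]{Sh} G.~Shimura, {\it Confluent hypergeometric functions on tube domains}, Math. Ann. 260 (1982), 269--302.

\bibitem[W]{W} D.~V.~Widder, {\it The Laplace Transform}, Princeton University Press, 1941.

\end{thebibliography}

\end{document}
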